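\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{propo}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\vv}{\mathbf v}
\newcommand{\uu}{\mathbf u}
\newcommand{\ee}{\mathbf e}
\newcommand{\ma}{\mathbf a}
\newcommand{\F}{\mathcal F}
\newcommand{\Or}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\Sch}{\mathcal S(\mathbb R^N)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\re}{Re}

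\begin{document}

\title[Optimal bounds for even powers of Dunkl operators]{Optimal bounds for semigroups generated by sums of even powers of Dunkl operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=(-1)^{\ell+1}\sum_{j=1}^mT_{\zeta_j}^{2\ell}$ be an elliptic sum of even powers of the Dunkl operators of an arbitrary root system, and let $q(\x,\y)$ be the integral kernel of $e^{L}$. Dziuba\'nski and Hejna showed that $q$ decays like $\exp(-c\,d(\x,\y)^{2\ell/(2\ell-1)})$ for some $c>0$, where $d$ is the distance between orbits. We find the exact exponent, which is expressed by a gauge built from the symbol of $L$ and convex hulls of orbits. We prove the corresponding upper bound with no loss in the constant and with an explicit prefactor, and we show that the exponent cannot be improved in any direction. We also decide when the factor describing the decay between Weyl chambers can be improved. For the Dunkl Laplacian we obtain upper and lower bounds by the same function. This proves a conjecture of Graczyk and Sawyer for all root systems.
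\end{abstract}

\maketitle

\section{Introduction}

Fix $\ell\in\mathbb N$ and nonzero vectors $\zeta_1,\dots,\zeta_m$ spanning $\R^N$. Let $T_\zeta$ be the Dunkl operators of a normalized root system $R$ with reflection group $G$, multiplicity function $k$ and measure $dw$ (see Section~\ref{sec:prelim}). We assume that $k>0$. This is no restriction, since deleting the roots with $k(\alpha)=0$ preserves the Dunkl operators and only shrinks $G$. Put
$$L=(-1)^{\ell+1}\sum_{j=1}^mT_{\zeta_j}^{2\ell},\qquad P(\xi)=\sum_{j=1}^m\ip{\zeta_j}{\xi}^{2\ell},\qquad p=\frac{2\ell}{2\ell-1}.$$
Let $q_t(\x,\y)$ be the kernel of $S_t=e^{tL}$ with respect to $dw$, and let $q=q_1$. Write $\Or(\x)$ for the orbit of $\x$ and $d(\x,\y)=\min_{\sigma\in G}\|\x-\sigma\y\|$. Dziuba\'nski and Hejna \cite{DH1} proved that, for some unspecified $c>0$,
\begin{equation}\label{eq:old}
|q(\x,\y)|\le C\max\{w(B(\x,1)),w(B(\y,1))\}^{-1}\exp(-c\,d(\x,\y)^p).
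\end{equation}
The case $\y=0$ is their bound for the convolution kernel.

They later identified a factor which measures the cost of passing between Weyl chambers. A \emph{chain} for $(\x,\y)$ is a sequence $\y_0=\y,\y_1,\dots,\y_n$, $n\ge0$, in which each point is the image of the preceding one under a reflection of $G$, and $\|\x-\y_n\|=d(\x,\y)$. Set
\begin{equation}\label{eq:Theta}
\Theta(\x,\y,\rho)=\max_{\text{chains}}\ \prod_{j=0}^{n-1}\Big(1+\frac{\|\x-\y_j\|}{\rho}\Big)^{-1}.
\end{equation}
Then $\Theta(\x,\y,\sqrt t)^2$ is comparable to the function $\Lambda(\x,\y,t)$ of \cite{DH2}. That function appears in upper and lower bounds for the Dunkl heat kernel, with different constants in the exponents. For translations of non-radial Schwartz functions, \cite{DH3} gives bounds with the factor $\Lambda^{1/2}$ and polynomial decay in $d(\x,\y)$, and mentions $\Lambda$ as the factor one could expect.

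Our purpose is to find the optimal form of \eqref{eq:old}. Define
$$\|\vv\|_L=\sup_{\eta\ne0}\frac{\ip{\vv}{\eta}}{P(\eta)^{1/(2\ell)}},\qquad
[\z]=\min\{\|\vv\|_L:\z\in\conv\Or(\vv)\},$$
$$c_\ell=(2\ell-1)(2\ell)^{-p}\sin\frac{\pi}{4\ell-2},\qquad
\nu=\min_{\eta\ne0}\dim\operatorname{span}\{\zeta_j:\ip{\zeta_j}{\eta}\ne0\}.$$
If $P$ is $G$-invariant, then $[\z]=\|\z\|_L$. Let $\x^+$ be the point of $\Or(\x)$ in a fixed closed Weyl chamber $\Gamma_0$, and let $w_r(\x)=\prod_{\alpha\in R}(|\ip{\alpha}{\x}|+r)^{k(\alpha)}$.

\begin{teo}\label{teo:main}
There is $C>0$ such that for all $\x,\y\in\R^N$, with $d=d(\x,\y)$ and $r=(1+d)^{-1/(2\ell-1)}$,
\begin{equation}\label{eq:main}
|q(\x,\y)|\le C\,\frac{r^{\nu(\ell-1)}\,\Theta(\x,\y,1+d)}{\sqrt{w_r(\x)w_r(\y)}}\,\exp\big(-c_\ell\,[\x^+-\y^+]^p\big).
\end{equation}
If $P$ is $G$-invariant, the right-hand side may be divided by $1+\|\x-\y\|/(1+d)$.
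\end{teo}

In particular, we obtain the critical constant in both theorems of \cite{DH1}.

\begin{coro}\label{coro:const}
Let $c_*=c_\ell\,(\max_{\|\eta\|=1}P(\eta))^{-1/(2\ell-1)}$. For every $c<c_*$ the estimate \eqref{eq:old} holds, even with the additional factor $\Theta(\x,\y,1)$. For every $c>c_*$ it fails, already for $\y=0$.
\end{coro}

The next theorem shows in what sense \eqref{eq:main} is best possible.

\begin{teo}\label{teo:opt}
\begin{enumerate}[(a)]
\item Let $J:\R^N\to\R$ be continuous and positively homogeneous of degree $p$. If there are $C,M$ such that for all $\x,\y$
\begin{equation}\label{eq:J}
|q(\x,\y)|\le C(1+d(\x,\y))^M\,\frac{\Theta(\x,\y,1)}{w(B(\x,1))}\,\exp(-J(\x^+-\y^+)),
\end{equation}
then $J(\z)\le c_\ell[\z]^p$ for every $\z$. For $J=c_\ell[\,\cdot\,]^p$ such $C,M$ exist.
\item The factor $\Theta$ in \eqref{eq:main} can be replaced by $\Theta^\theta$ with some $\theta>1$ if and only if $P$ is $G$-invariant.
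\item Let $R$ be irreducible and span $\R^N$. Then $|q(\x,\y)|\le C\,\Theta(\x,\y,1)^2/w(B(\x,1))$ holds for all $\x,\y$ if and only if $P$ is radial.
\item Let $P$ be $G$-invariant and $\varepsilon>0$. Then \eqref{eq:main} is false with the additional factor $(1+d)^{-\varepsilon}$. If $\nu=N$ or $\ell=1$, it is false already for $\y=0$.
\end{enumerate}
\end{teo}

Thus, for irreducible spanning $R$, the bound with $\Lambda$ fails for every non-radial symbol. Theorem~\ref{teo:opt} concerns uniform upper bounds. For general $L$ we do not claim that the algebraic prefactor in \eqref{eq:main} has the right order at every pair $(\x,\y)$. For the Dunkl Laplacian, whose kernel is denoted by $h_t$, we determine the order everywhere.

\begin{teo}\label{teo:heat}
Uniformly in $\x,\y\in\R^N$ and $t>0$, with $d=d(\x,\y)$,
$$h_t(\x,\y)\sim\frac{t^{-N/2}e^{-d^2/(4t)}}{\prod_{\alpha\in R_+}\big(t+\ip{\alpha}{\x^+}\ip{\alpha}{\y^+}\big)^{k(\alpha)}}\ \max_{\text{\rm chains}}\ \prod_{j=0}^{n-1}\Big(1+\frac{\|\x-\y_j\|^2-d^2}{t}\Big)^{-1}.$$
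\end{teo}

Summing over the orbit of $\y$ gives the estimate conjectured by Graczyk and Sawyer \cite[Conjecture 1.1]{GS1}, who proved it in type $A$. Estimates of this precision for the non-invariant kernel were obtained for $A_2$ in \cite{GS2} and for dihedral groups by Anker and Trojan \cite{AT}.

\begin{remark}
Since $q_t(\x,\y)=t^{-\mathbf N/(2\ell)}q(t^{-1/(2\ell)}\x,t^{-1/(2\ell)}\y)$, the results extend to all $t>0$, with the exponent $c_\ell[\x^+-\y^+]^p/t^{1/(2\ell-1)}$. The convex hull in the definition of $[\z]$ matters. For $G=\mathbb Z_2^2$, $P(\xi)=\xi_1^2+(\xi_1+\xi_2)^2$ and $\z=(1,0)$ we have $\|\sigma\z\|_L=1$ for all $\sigma\in G$, but $[\z]=1/\sqrt2$.
\end{remark}

For $k=0$ the constant $c_\ell$, the norm $\|\cdot\|_L$ and the underlying saddle point are due to Evgrafov and Postnikov \cite{EP}; see also \cite{BD,Bar}. Their contour shift is not available here, because $w$ is not analytic. Instead of the weighted G{\aa}rding inequalities of \cite{DH1}, we write $S_1$ as a superposition of the unitary operators $e^{-T_\vv}$, which propagate with finite speed. As in Cheeger, Gromov and Taylor \cite{CGT}, we then discard the part that cannot travel from $\y$ to $\x$. The factor $\Theta$ comes from the commutator formula of \cite{DH3} and the iteration over chains of \cite{DH2,DH3}.

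To avoid polynomial losses we need a bound for the Dunkl kernel that is uniform in both variables (Proposition~\ref{pro:E}). Related bounds are due to Clerc \cite{Clerc} for Cartan motion groups, to Langen \cite{Langen} for a fixed regular spectral parameter, and to Chang, Li, Wen and Wu \cite{CLWW}, who obtain uniformity across the spectral walls. We give a short proof, based on Plancherel's theorem, of the form we need. For Theorem~\ref{teo:opt} we let $\x,\y$ go to infinity and recover from $q$ the divided differences of $e^{-P}$, which detect the whole convex hull of an orbit.

\section{Preliminaries and notation}\label{sec:prelim}

For background we refer to \cite{Hum,deJeu,RoeslerLN}. Constants may depend on $N$, $R$, $k$ and $L$. We write $A\sim B$ if $A/B$ lies between two positive constants.

The roots satisfy $\|\alpha\|^2=2$, so $\sigma_\alpha\x=\x-\ip{\alpha}{\x}\alpha$. Chambers are closed, and $R_+$ consists of the roots which are nonnegative on $\Gamma_0$. A point is \emph{regular} if it lies on no wall $\alpha^\perp$. Put
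$$w(\x)=\prod_{\alpha\in R}|\ip{\alpha}{\x}|^{k(\alpha)},\quad dw=w\,d\x,\quad \gamma=\sum_{\alpha\in R_+}k(\alpha),\quad\mathbf N=N+2\gamma.$$
Then $w(B(\x,r))\sim r^Nw_r(\x)$. For a chamber $\Gamma$, let $\vv^\Gamma$ be the point of $\Or(\vv)$ in $\Gamma$ and let $\Gamma^*$ be the dual cone. For $\eta\in\Gamma$ we have $\max_{\sigma}\ip{\sigma\vv}{\eta}=\ip{\vv^\Gamma}{\eta}$. Hence $d(\x,\y)=\|\x^+-\y^+\|$, $\vv^\Gamma-\vv\in\Gamma^*$, and
\begin{equation}\label{eq:conv}
\z\in\conv\Or(\vv)\iff\vv^\Gamma-\z^\Gamma\in\Gamma^*.
\end{equation}

Let $\x,\y\in\Gamma_0$ and $\sigma\ne\id$. There is a simple root $\alpha$ with $\sigma^{-1}\alpha\in-R_+$. Then $\sigma_\alpha\sigma$ is shorter than $\sigma$, and $\|\x-\sigma_\alpha\sigma\y\|\le\|\x-\sigma\y\|$. So $\sigma$ is joined to $\id$ by fewer than $|G|$ reflections which do not increase the distance. We call such a path \emph{descending}. Also, erasing loops shows that the maximum in \eqref{eq:Theta} is attained with $n<|G|$. Therefore, for $\rho\ge1$,
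\begin{equation}\label{eq:Thetab}
(1+\|\x-\y\|/\rho)^{-|G|}\le\Theta(\x,\y,\rho)\le\rho^{|G|}\Theta(\x,\y,1).
\end{equation}
The following lemma is proved in the Appendix.

\begin{lema}\label{lem:chain}
Let $\phi:[d(\x,\y),\infty)\to(0,1]$ be nonincreasing. Let $\y_0=\y$, and let each $\y_{j+1}$ be either $\y_j$ or a reflection of $\y_j$. Then $\prod_{j<2|G|}\phi(\|\x-\y_j\|)$ is at most the maximum of $\prod_{j<n}\phi(\|\x-\y'_j\|)$ over all chains $\y'_0,\dots,\y'_n$ for $(\x,\y)$.
\end{lema}

The divided differences and the Dunkl operators are
\begin{equation}\label{eq:D}
D_\alpha f(\x)=\frac{f(\x)-f(\sigma_\alpha\x)}{\ip{\alpha}{\x}}=\int_0^1(\partial_\alpha f)(\x-s\ip{\alpha}{\x}\alpha)\,ds
\end{equation}
and $T_\uu=\partial_\uu+\sum_{\alpha\in R_+}k(\alpha)\ip{\alpha}{\uu}D_\alpha$. The $T_\uu$ are skew-symmetric with respect to $dw$, and
\begin{equation}\label{eq:Leib}
T_\uu(gf)=g\,T_\uu f+(\partial_\uu g)f+\sum_{\alpha\in R_+}k(\alpha)\ip{\alpha}{\uu}(D_\alpha g)\,f\circ\sigma_\alpha .
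\end{equation}
The Dunkl kernel is determined by $T_\uu E(\cdot,\y)=\ip{\uu}{\y}E(\cdot,\y)$ and $E(0,\y)=1$. It is entire and symmetric, $E(s\x,\y)=E(\x,s\y)$, and $E(\sigma\x,\sigma\y)=E(\x,\y)$. By \cite{Roesler99}, there are probability measures $\mu_\x$ on $\conv\Or(\x)$ such that
\begin{equation}\label{eq:pos}
E(\x,\omega)=\int e^{\ip{\eta}{\omega}}\,d\mu_\x(\eta),\qquad\omega\in\mathbb C^N.
\end{equation}
The Dunkl transform $\F f(\xi)=c_k^{-1}\int E(-i\xi,\x)f(\x)\,dw(\x)$, where $c_k=\int e^{-\|\x\|^2/2}dw$, is unitary on $L^2(dw)$ and preserves $\Sch$. It turns $T_\uu$ into multiplication by $i\ip{\uu}{\xi}$.

For $g\in\Sch$, the operator $\F^{-1}g\F$ has the kernel
$$K_g(\x,\y)=c_k^{-2}\int g(\xi)E(i\xi,\x)E(-i\xi,\y)\,dw(\xi).$$
Thus $q=K_{e^{-P}}$ and $h_t=K_{e^{-t\|\cdot\|^2}}$. We write $\check g(\vv)=(2\pi)^{-N}\int g(\xi)e^{i\ip{\vv}{\xi}}d\xi$ for the \emph{Euclidean} inverse Fourier transform. Integration by parts in $\xi$ and \eqref{eq:Leib} give the formula of \cite{DH3}:
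\begin{equation}\label{eq:comm}
\ip{\uu}{\x-\y}K_g(\x,\y)=iK_{\partial_\uu g}(\x,\y)+i\sum_{\alpha\in R_+}k(\alpha)\ip{\alpha}{\uu}K_{D_\alpha g}(\x,\sigma_\alpha\y).
\end{equation}
If $g$ is radial, then $K_g(\x,\y)$ is the average of $K_g(\cdot,0)$ against a probability measure depending only on $\x,\y$ \cite{Roesler03}. Finally,
\begin{equation}\label{eq:hformula}
h_t(\x,\y)=c_k^{-1}(2t)^{-\mathbf N/2}e^{-(\|\x\|^2+\|\y\|^2)/(4t)}E(\x,\y/(2t)),
\end{equation}
and \cite[Theorem 1.1]{DH2} implies
\begin{equation}\label{eq:hDH}
C^{-1}\Theta(\x,\y,\sqrt t)^2e^{-d(\x,\y)^2/t}\le w(B(\x,\sqrt t))\,h_t(\x,\y)\le C\,\Theta(\x,\y,\sqrt t)^2.
\end{equation}

\section{Estimates for the Dunkl kernel}

\subsection{Imaginary arguments}

\begin{propo}\label{pro:E}
For all $\x,\xi\in\R^N$,
\begin{equation}\label{eq:E}
|E(i\x,\xi)|^2\le C\max_{\sigma\in G}\prod_{\alpha\in R}\big(1+|\ip{\alpha}{\x}\ip{\alpha}{\sigma\xi}|\big)^{-k(\alpha)}.
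\end{equation}
Consequently, for all $r>0$,
\begin{equation}\label{eq:E2}
|E(i\x,\xi)|^2w(\xi)\le C(1+r\|\xi\|)^{2\gamma}\,w_r(\x)^{-1}.
\end{equation}
\end{propo}

\begin{proof}
The second claim follows from the first, because $b(a+r)\le(1+ab)(1+rb)$ for $a,b\ge0$. We prove \eqref{eq:E} by induction on $|R|$, the case $R=\emptyset$ being trivial. Neither side changes if $\x$ is projected onto $\operatorname{span}R$, or if $(\x,\xi)$ is replaced by $(\x/s,s\xi)$. By compactness it suffices to consider $\x$ near a fixed unit vector $\x_0\in\operatorname{span}R$.

Let $R'=R\cap\x_0^\perp$, so that $R'\ne R$, and mark with a prime the objects attached to $R'$. Let $B\subset B(0,2)$ be an open ball centered at $\x_0$ whose closure misses the walls of $R\setminus R'$. Then $B$ is $G'$-invariant and $w\sim w'$ on $B$. Put $f_\sigma(\x)=E(i\x,\sigma\xi)$. Then $T_\uu f_\sigma=i\ip{\uu}{\sigma\xi}f_\sigma$ and $f_\sigma\circ\sigma_\alpha=f_{\sigma_\alpha\sigma}$. The coefficients of $T_\uu-T'_\uu$ are smooth on $B$. Hence \eqref{eq:Leib}, applied to $T'_\uu$, shows that for $a\in C_c^\infty(B)$
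$$(T'_\uu-i\ip{\uu}{\sigma\xi})(af_\sigma)=\sum_{\tau\in G}a_{\uu,\sigma,\tau}f_\tau,$$
with $a_{\uu,\sigma,\tau}\in C_c^\infty(B)$ independent of $\xi$. Applying $\F'$ and letting $\uu$ run over an orthonormal basis, we get
$$d(\theta,\xi)\,|\F'(af_\sigma)(\theta)|\le\sum_{\uu,\tau}|\F'(a_{\uu,\sigma,\tau}f_\tau)(\theta)|,$$
where $d$ is the orbit distance for $G$. We iterate this $M$ times and use Plancherel's theorem and \eqref{eq:hDH}:
\begin{align*}
\int(1+d(\theta,\xi))^{2M}|\F'(af_{\id})(\theta)|^2dw'(\theta)&\le C_M\int_{B(0,2)}|E(i\x,\xi)|^2dw(\x)\\
&\le C_M'\,h_1(\xi,\xi)\le\frac{C_M''}{w_1(\xi)}.
\end{align*}
Choose $a=1$ near $\x_0$. For $\x$ near $\x_0$, the inversion formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:Estep}
|E(i\x,\xi)|^2\le\frac{C_M}{w_1(\xi)}\int(1+d(\theta,\xi))^{-2M}|E'(i\x,\theta)|^2w'(\theta)\,d\theta.
\end{equation}
For bounded $b\ge0$ and $s,s'\ge0$ we have $\frac{s}{1+bs}\le C(1+|s-s'|)\frac{1+s'}{1+bs'}$. Every point of the $G'$-orbit of $\theta$ is at distance $d(\theta,\xi)$ from some $\sigma\xi$. So the induction hypothesis yields
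$$|E'(i\x,\theta)|^2w'(\theta)\le C(1+d(\theta,\xi))^{2\gamma}\max_{\sigma\in G}\prod_{\alpha\in R'}\Big(\frac{1+|\ip{\alpha}{\sigma\xi}|}{1+|\ip{\alpha}{\x}\ip{\alpha}{\sigma\xi}|}\Big)^{k(\alpha)}.$$
Insert this into \eqref{eq:Estep} with $M$ large. Since $w_1(\xi)=w_1(\sigma\xi)$ and $|\ip{\alpha}{\x}|\sim1$ for $\alpha\notin R'$, we obtain \eqref{eq:E}.
\end{proof}

\subsection{Real arguments}
We use the differential system satisfied by $E$ along a ray; compare \cite{RdJ,AT}.

\begin{proof}[Proof of Theorem~\ref{teo:heat}]
Let $\x,\y\in\Gamma_0$ and $d=\|\x-\y\|$. For $\sigma\in G$ and $s\ge0$ put
$$u_\sigma(s)=e^{-s\ip{\x}{\y}}E(s\x,\sigma\y),\qquad V_\sigma=\ip{\x}{\y-\sigma\y}=\tfrac12(\|\x-\sigma\y\|^2-d^2)\ge0.$$
By \eqref{eq:pos}, each $u_\sigma$ is positive and nonincreasing. The definition of $E$ gives
\begin{equation}\label{eq:ode}
su_\sigma'=-sV_\sigma u_\sigma-\sum_{\alpha\in R_+}k(\alpha)(u_\sigma-u_{\sigma_\alpha\sigma}).
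\end{equation}
(This is immediate for regular $\x$ and follows in general by continuity.) Let
$$F(s)=\prod_{\alpha\in R_+}(1+s\ip{\alpha}{\x}\ip{\alpha}{\y})^{k(\alpha)}=\prod_{\alpha\in R_+}(1+sV_{\sigma_\alpha})^{k(\alpha)}.$$
Let $\Theta_\sigma(s)$ be the maximum in the theorem for the pair $(\x,\sigma\y)$ and $t=1/(2s)$. By \eqref{eq:hformula} it suffices to show that $u_\sigma\sim\Theta_\sigma u_{\id}$ and $Fu_{\id}\sim1$.

\emph{Step 1: $u_\sigma\sim\Theta_\sigma u_{\id}$.} By \eqref{eq:ode},
$$u_\sigma(s)=2^{-\gamma}e^{-sV_\sigma/2}u_\sigma(s/2)+\int_{s/2}^se^{-(s-s')V_\sigma}\Big(\frac{s'}s\Big)^\gamma\sum_{\alpha\in R_+}k(\alpha)u_{\sigma_\alpha\sigma}(s')\,\frac{ds'}{s'}.$$
Since $k>0$, monotonicity gives
\begin{equation}\label{eq:two}
c\sum_{\alpha\in R_+}u_{\sigma_\alpha\sigma}(s)\le(1+sV_\sigma)u_\sigma(s)\le C\Big(u_\sigma+\sum_{\alpha\in R_+}u_{\sigma_\alpha\sigma}\Big)(s/2).
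\end{equation}
Also, $s^\gamma u_{\id}(s)$ is nondecreasing, so $u_{\id}(s/2)\le2^\gamma u_{\id}(s)$.

Fix $s$, and let $(\tau,s')$ maximize $(s')^\gamma u_\tau(s')$ over $G\times[0,s]$. The right inequality in \eqref{eq:two} forces $s'V_\tau\le C$. The left one, used along a descending path from $\tau$, then gives $u_\tau(s')\le Cu_{\id}(s')$. Hence $s^\gamma u_\sigma(s)\le C(s')^\gamma u_{\id}(s')\le Cs^\gamma u_{\id}(s)$ for every $\sigma$, and by \eqref{eq:two}
\begin{equation}\label{eq:slave}
u_\sigma(s)\le C(1+sV_\sigma)^{-1}u_{\id}(s).
\end{equation}
Now iterate the right inequality in \eqref{eq:two} $2|G|$ times. With \eqref{eq:slave} and Lemma~\ref{lem:chain} this gives $u_\sigma\le C\Theta_\sigma u_{\id}$. For the reverse bound, apply the left inequality along an optimal chain, and then along a descending path, on which $V=0$.

\emph{Step 2: $Fu_{\id}\sim1$.} We have $F(0)u_{\id}(0)=1$. So it suffices to bound the oscillation of $\log(Fu_{\id})$ on $(1/b,1/a)$, where $a<b$ are consecutive elements of $\{V_\sigma:\sigma\in G\}\cup\{\infty\}$. If $b\le8a$, this follows from monotonicity and the doubling of $F$ and $u_{\id}$. Let $b>8a$ and put
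$$A=\{\sigma:V_\sigma\le a\},\qquad\lambda(\sigma)=\sum_{\alpha\in R_+,\ \sigma_\alpha\sigma\notin A}k(\alpha).$$

We claim that $\lambda$ is constant on $A$. By descending paths it is enough to compare $\sigma\in A$ with $\sigma'=\sigma_\beta\sigma\in A$. The number
$$a_\alpha(\sigma)=\ip{\alpha}{\x}\ip{\alpha}{\sigma\y}=V_{\sigma_\alpha\sigma}-V_\sigma$$
lies in $[-a,a]$ if $\sigma_\alpha\sigma\in A$. Otherwise it exceeds $7a$, and we call it \emph{large}. For $\alpha\in R$ let $\alpha'=\sigma_\beta\alpha$, and set $b_1=a_\alpha(\sigma)$, $b_2=a_{\alpha'}(\sigma)$, $b_1'=a_\alpha(\sigma')$, $b_2'=a_{\alpha'}(\sigma')$. Then
$$b_1b_2=b_1'b_2',\qquad|b_1+b_2-b_1'-b_2'|=\ip{\alpha}{\beta}^2|a_\beta(\sigma)|\le4a.$$
If neither $b_1$ nor $b_2$ is large, then $b_1',b_2'\le7a$. If both are large, then so are $b_1',b_2'$, since otherwise $b_1'b_2'\le a(b_1+b_2+5a)<b_1b_2$. By symmetry, the two pairs contain equally many large numbers. Summing over $\alpha\in R$ with the weights $k(\alpha)=k(\alpha')$ gives $\lambda(\sigma)=\lambda(\sigma')$, as claimed.

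Let $\lambda=\lambda(\id)$ and $U=\sum_{\sigma\in A}u_\sigma$. By \eqref{eq:slave}, $U\sim u_{\id}$. Sum \eqref{eq:ode} over $A$. The terms with $\sigma_\alpha\sigma\in A$ cancel, and \eqref{eq:slave} gives
$$|sU'/U+\lambda|\le C\big(sa+(sb)^{-1}\big).$$
The same bound clearly holds for $|sF'/F-\lambda|$. Since $\int_{1/b}^{1/a}(sa+(sb)^{-1})\,ds/s\le2$, the oscillation of $\log(FU)$ is bounded.
\end{proof}

\section{Finite propagation speed}

For crystallographic root systems, related support theorems were proved in \cite{AAS}. The energy method works for every $R$.

\begin{propo}\label{pro:fps}
Let $g\in\Sch$. If $\x^+-\y^+\notin\conv\Or(\vv)$ for every $\vv\in\supp\check g$, then $K_g(\x,\y)=0$.
\end{propo}

\begin{proof}
Let $U_\vv=\F^{-1}e^{-i\ip{\vv}{\cdot}}\F$, so that $\F^{-1}g\F=\int\check g(\vv)U_\vv\,d\vv$. Fix $\vv,\eta\in\R^N$ and put $\varphi(\x)=\ip{\eta}{\x^+}$ and $b=\max_\sigma\ip{\eta}{\sigma\vv}$. The function $\varphi$ is Lipschitz and $G$-invariant, and $\partial_\vv\varphi\le b$ almost everywhere. Its Euclidean convolutions $\varphi_\varepsilon$ with a radial mollifier have the same properties and are smooth.

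Let $\psi$ be smooth, bounded and nondecreasing, with bounded derivatives. For $f\in\Sch$ the functions $f_s=U_{s\vv}f\in\Sch$ satisfy $\partial_sf_s=-T_\vv f_s$. By skew-symmetry and \eqref{eq:Leib},
$$\frac d{ds}\int|f_s|^2\psi(\varphi_\varepsilon-sb)\,dw=\int|f_s|^2\psi'(\varphi_\varepsilon-sb)(\partial_\vv\varphi_\varepsilon-b)\,dw\le0.$$
Letting $\varepsilon\to0$, we get $\int|U_\vv f|^2\psi(\varphi-b)\,dw\le\int|f|^2\psi(\varphi)\,dw$. Take $\psi$ vanishing exactly on $(-\infty,a]$. We see that $\supp f\subset\{\varphi\le a\}$ implies $\supp U_\vv f\subset\{\varphi\le a+b\}$. As $\eta$ and $a$ are arbitrary, the Schwartz kernel of $U_\vv$ is supported in $\{(\x,\y):\x^+-\y^+\in\conv\Or(\vv)\}$.

If $\supp\check g$ is compact, the union of these sets over $\vv\in\supp\check g$ is closed, and the claim follows. In general, multiply $\check g$ by cut-off functions and pass to the limit in $\Sch$.
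\end{proof}

\section{Pointwise estimates for the kernel of \texorpdfstring{$S_t$}{St}}

\subsection{General multipliers}
Fix an integer $M_0\ge2\gamma$. For parameters $0<r\le1\le\rho$, on which the constants in this subsection do not depend, put
$$\|g\|_{(n)}=\sum_{|\ma|\le n}\rho^{-|\ma|}\int|\partial^\ma g(\xi)|(1+r\|\xi\|)^{M_0}\,d\xi.$$

\begin{lema}\label{lem:Schwartz}
For $g\in\Sch$ and $\x,\y\in\R^N$,
$$|K_g(\x,\y)|\le C\,\Theta(\x,\y,\rho)\,(w_r(\x)w_r(\y))^{-1/2}\,\|g\|_{(4|G|)}.$$
\end{lema}

\begin{proof}
We first show that $\|D_\alpha g\|_{(n)}\le C_n\rho\|g\|_{(n+2)}$. On the set $|\ip{\alpha}{\xi}|\ge1/\rho$ we use the product rule. On its complement, \eqref{eq:D} and the one-dimensional Sobolev inequality give
$$|\partial^\ma D_\alpha g(\xi)|\le C\int_{|s|\le1/\rho}\big(\rho|\nabla^{|\ma|+1}g|+|\nabla^{|\ma|+2}g|\big)(\xi+s\alpha)\,ds.$$
The weight changes by a bounded factor along these segments, so the claim follows by integration.

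Fix $\x$ and let $A_n(\y)=\sup\{|K_g(\x,\y)|:\|g\|_{(2n)}\le1\}$. By \eqref{eq:E2}, $A_0(\sigma\y)\le C(w_r(\x)w_r(\y))^{-1/2}$ for all $\sigma$. By \eqref{eq:comm} and $A_{n+1}\le A_n$,
$$\Big(1+\frac{\|\x-\y\|}\rho\Big)A_{n+1}(\y)\le C_n\Big(A_n(\y)+\sum_{\alpha\in R_+}A_n(\sigma_\alpha\y)\Big).$$
Iterate $2|G|$ times and apply Lemma~\ref{lem:chain}.
\end{proof}

Let $\mathcal E$ be the class of entire functions on $\mathbb C^N$ which decrease rapidly in every tube $\{\|\operatorname{Im}\omega\|\le b\}$. It is stable under derivatives, divided differences and multiplication by polynomials. For $g\in\mathcal E$, the Euclidean Fourier transform of $e^{\ip{\eta}{\vv}}\check g(\vv)$ is $g(\cdot+i\eta)$. By the three lines theorem, $\log\int|g(\xi+i\eta)|\,d\xi$ is convex in $\eta$. The next proposition replaces the contour shift.

\begin{propo}\label{pro:shift}
Let $g\in\mathcal E$ and $\z=\x^+-\y^+$. For each chamber $\Gamma$ choose $\eta_\Gamma\in\Gamma$ with $r\|\eta_\Gamma\|\le b$. Then
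$$|K_g(\x,\y)|\le C_b\,\frac{\Theta(\x,\y,\rho)}{\sqrt{w_r(\x)w_r(\y)}}\ \max_\Gamma e^{-\ip{\eta_\Gamma}{\z^\Gamma}}\|g(\cdot+i\eta_\Gamma)\|_{(4|G|)}.$$
\end{propo}

\begin{proof}
Fix a smooth $\psi$ with $\psi=0$ on $(-\infty,-2]$ and $\psi=1$ on $[-1,\infty)$. Put
$$l_\Gamma(\vv)=\ip{\eta_\Gamma}{\vv-\z^\Gamma},\qquad\chi=1-\prod_\Gamma(1-\psi(l_\Gamma)).$$
Let $\tilde g$ be the Euclidean Fourier transform of $\chi\check g$. If $\z\in\conv\Or(\vv)$ and $\vv\in\Gamma$, then $l_\Gamma(\vv)\ge0$ by \eqref{eq:conv}, so $\vv\notin\supp(1-\chi)$. Hence $K_g(\x,\y)=K_{\tilde g}(\x,\y)$ by Proposition~\ref{pro:fps}. The map $g\mapsto\tilde g$ commutes with derivatives. In view of Lemma~\ref{lem:Schwartz}, it remains to prove that
\begin{equation}\label{eq:trunc}
\|\tilde g\|_{(0)}\le C_b\max_\Gamma e^{-\ip{\eta_\Gamma}{\z^\Gamma}}\|g(\cdot+i\eta_\Gamma)\|_{(0)}.
\end{equation}

The function $\chi$ is a signed sum of the products $\prod_{\Gamma\in A}\psi(l_\Gamma)$ over nonempty sets $A$ of chambers. Fix $A$ and let $a=|A|$. Let $\eta_A$ and $b_A$ be the averages of $\eta_\Gamma$ and $\ip{\eta_\Gamma}{\z^\Gamma}$ over $A$. The function $\psi_a(s)=\psi(s)e^{-s/a}$ belongs to $\mathcal S(\R)$, and
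$$\check g(\vv)\prod_{\Gamma\in A}\psi(l_\Gamma(\vv))=e^{-b_A}\,e^{\ip{\eta_A}{\vv}}\check g(\vv)\prod_{\Gamma\in A}\psi_a(l_\Gamma(\vv)).$$
On the Fourier side, multiplication by $\psi_a(l_\Gamma)$ is a superposition of the translations by $s\eta_\Gamma$, with coefficients of modulus $|\check\psi_a(s)|$. Such a translation has norm at most $(1+b|s|)^{M_0}$ for $\|\cdot\|_{(0)}$. So the term indexed by $A$ contributes at most $C_be^{-b_A}\|g(\cdot+i\eta_A)\|_{(0)}$.

For $r\|\eta\|\le b$ we have $(1+r\|\xi\|)^{M_0}\sim\sum_{|\ma|\le M_0}|(r(\xi+i\eta))^\ma|$. Logarithmic convexity, applied to the functions $(r\omega)^\ma g(\omega)$, gives
$$\|g(\cdot+i\eta_A)\|_{(0)}\le C_b\prod_{\Gamma\in A}\|g(\cdot+i\eta_\Gamma)\|_{(0)}^{1/a}.$$
This proves \eqref{eq:trunc}.
\end{proof}

\subsection{The symbol}
Put $\vartheta=\pi/(4\ell-2)$, $\kappa=(\sin\vartheta)^{1-2\ell}$ and $H=\kappa P$. The function $H$ is strictly convex, so its Legendre transform $H^*$ is of class $C^1$. Maximizing along rays gives $H^*(\vv)=c_\ell\|\vv\|_L^p$.

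For $a=\cot\varphi$ we have $\re(a+i)^{2\ell}=\cos(2\ell\varphi)/\sin^{2\ell}\varphi$. This polynomial in $a$ has the $2\ell-1$ simple critical points $\varphi=(2j+1)\vartheta$, $0\le j\le2\ell-2$, with values $(-1)^{j+1}(\sin\varphi)^{1-2\ell}$. So its minimum is $-\kappa$, it is attained only at $a=\pm\cot\vartheta$, and it is nondegenerate. By homogeneity,
\begin{equation}\label{eq:1d}
\re(a+ib)^{2\ell}+\kappa b^{2\ell}\ge c\,(|a|-|b|\cot\vartheta)^2(|a|+|b|)^{2\ell-2},\qquad a,b\in\R.
\end{equation}
In particular $\re P(\xi+i\eta)\ge-H(\eta)$. At the point $\omega(\eta)=(\cot\vartheta+i)\eta=e^{i\vartheta}\eta/\sin\vartheta$ we have
\begin{equation}\label{eq:saddle}
\re P(\omega(\eta))=-H(\eta),\qquad(\nabla P)(\omega(\eta))=i\nabla H(\eta).
\end{equation}

\begin{lema}\label{lem:tube}
If $0<r\le1$, $1+\|\eta\|\sim1/r$ and $\rho=r^{1-2\ell}$, then $\|e^{-P(\cdot+i\eta)}\|_{(n)}\le C_nr^{\nu(\ell-1)}e^{H(\eta)}$.
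\end{lema}

\begin{proof}
The function $\partial^\ma e^{-P}$ is $e^{-P}$ times a polynomial of degree at most $(2\ell-1)|\ma|$. So it suffices to estimate $\int(1+r\|\xi\|)^M|e^{-P(\xi+i\eta)}|\,d\xi$ for large $M$. Let $a_j=\ip{\zeta_j}{\xi}$ and $b_j=\ip{\zeta_j}{\eta}$. By the definition of $\nu$ and compactness of the sphere, there is a basis among the $\zeta_j$ in which $\nu$ vectors satisfy $|b_j|\ge c\|\eta\|$. Use the corresponding $a_j$ as coordinates, and apply \eqref{eq:1d} to every term of $P$. With $s=|a_j|-|b_j|\cot\vartheta$, the integral is at most $Ce^{H(\eta)}$ times the product, over the basis, of
$$\int_\R(1+|s|)^M\exp\big(-cs^2(|s|+|b_j|)^{2\ell-2}\big)\,ds\le C(1+|b_j|)^{1-\ell}.\qedhere$$
\end{proof}

\subsection{Proofs of the upper bounds}
For $\z\in\R^N$ and a chamber $\Gamma$, let $\vv_\Gamma$ minimize $H^*$ on $\z^\Gamma+\Gamma^*$, and let $\eta_\Gamma=\nabla H^*(\vv_\Gamma)$. Then $\vv_\Gamma=\nabla H(\eta_\Gamma)$. The first order conditions for a minimum give
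\begin{equation}\label{eq:KKT}
\eta_\Gamma\in\Gamma,\qquad\ip{\eta_\Gamma}{\z^\Gamma}=\ip{\eta_\Gamma}{\vv_\Gamma},\qquad\ip{\eta_\Gamma}{\z^\Gamma}-H(\eta_\Gamma)=H^*(\vv_\Gamma).
\end{equation}
By \eqref{eq:conv}, $\z\in\conv\Or(\vv)$ for every $\vv\in\z^\Gamma+\Gamma^*$. Hence $c_\ell[\z]^p\le H^*(\vv_\Gamma)\le H^*(\z^\Gamma)$. Therefore $\|\vv_\Gamma\|\sim\|\z\|$ and $\|\eta_\Gamma\|\sim\|\z\|^{1/(2\ell-1)}$.

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Take $\z=\x^+-\y^+$, $\rho=1+d$ and $g=e^{-P}$. Then $1+\|\eta_\Gamma\|\sim1/r$ for every $\Gamma$. Proposition~\ref{pro:shift}, Lemma~\ref{lem:tube} and \eqref{eq:KKT} give \eqref{eq:main}. If $P$ is $G$-invariant, then \eqref{eq:comm} reads $\ip{\uu}{\x-\y}K_g=iK_{\partial_\uu g}$. The same argument applied to $\rho^{-1}\partial_\uu g$, $\|\uu\|=1$, gives the second claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:const}]
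We have $H^*(\vv)\ge c_*\|\vv\|^p$, so $c_\ell[\z]^p\ge c_*\|\z\|^p$. Moreover, $w_r\ge r^{2\gamma}w_1$ and $w_1(\x)\le C(1+d)^{2\gamma}w_1(\y)$. Together with \eqref{eq:Thetab}, this shows that \eqref{eq:main} implies \eqref{eq:J} with $J=c_\ell[\,\cdot\,]^p$. It also gives the first claim.

The identity $e^{-P(\omega)}=\int q(\z,0)E(-i\omega,\z)\,dw(\z)$ extends analytically to $\omega\in\mathbb C^N$. By \eqref{eq:pos} and \eqref{eq:saddle},
\begin{equation}\label{eq:Lap}
e^{H(\eta)}\le\int|q(\z,0)|\,E(\eta,\z)\,dw(\z).
\end{equation}
Let $\eta=s\eta_0$, where $\eta_0$ maximizes $P$ on the unit sphere. Then $H(\eta)=\sup_{a>0}(sa-c_*a^p)$. Suppose that $|q(\z,0)|\le Ce^{-c\|\z\|^p}$ with $c>c'>c_*$. Since $E(\eta,\z)\le e^{s\|\z\|}$, the integral in \eqref{eq:Lap} is at most $C\exp\sup_{a>0}(sa-c'a^p)$. This is impossible for large $s$.
\end{proof}

\section{Optimality}

\subsection{Kernels far from the walls}
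For $\sigma\in G$ let $n(\sigma)$ be the codimension of its fixed space $\Fix\sigma$. Multiplication by a reflection changes $n(\sigma)$ by at most one. Let $\x$ be regular and $\z\in\R^N$. For large $\lambda$, every chain for $(\lambda\x,\sigma(\lambda\x-\z))$ contains at least $n(\sigma)$ points at distance at least $c_\x\lambda$ from $\lambda\x$. So for fixed $\rho$
\begin{equation}\label{eq:Thetafar}
\limsup_{\lambda\to\infty}\lambda^{n(\sigma)}\Theta(\lambda\x,\sigma(\lambda\x-\z),\rho)\le C_\x\,\rho^{n(\sigma)}.
\end{equation}
By Lemma~\ref{lem:Schwartz}, for every $g\in\Sch$,
\begin{equation}\label{eq:Phi}
\Phi_\sigma(g;\x,\z):=\limsup_{\lambda\to\infty}\lambda^{n(\sigma)}w(\lambda\x)\,|K_g(\lambda\x,\sigma(\lambda\x-\z))|<\infty.
\end{equation}

\begin{propo}\label{pro:extract}
Let $\beta_1,\dots,\beta_n$, $n\ge0$, be linearly independent roots, let $\sigma=\sigma_{\beta_n}\cdots\sigma_{\beta_1}$, and let $\Gamma$ be a chamber. Then $n(\sigma)=n$, and there are $C>0$ and a finite set $X$ of regular points of $\Gamma$ such that
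$$|(D_{\beta_1}\cdots D_{\beta_n}g)^\vee(\z)|\le C\sum_{\x\in X}\Phi_\sigma(g;\x,\z)\qquad\text{for all }g\in\Sch,\ \z\in\R^N.$$
\end{propo}

\begin{proof}
We may assume that $\beta_j\in R_+$. If $\sigma\ee=\ee$, then $\sigma_{\beta_n}\ee-\ee$ lies in the span of $\beta_1,\dots,\beta_{n-1}$, so $\ee\perp\beta_n$. By induction $\ee$ is orthogonal to all $\beta_j$. Thus $n(\sigma)=n$.

\emph{Step 1: the leading term.} Fix a regular $\x$ and $\z\in\R^N$. Let $t=1+\|\z\|^2$, $g_0=e^{-t\|\cdot\|^2}$, and
$$N_\lambda=h_t(\lambda\x,\lambda\x-\z)/\check g_0(\z).$$
By \eqref{eq:hDH} and \eqref{eq:Thetab}, $N_\lambda\sim1/w(\lambda\x)$ for large $\lambda$, with constants independent of $\z$. We claim that for every $\tau\in G$ there is a linear combination $\D_\tau(\x)$ of $n(\tau)$-fold products of divided differences, independent of $g$ and $\z$, such that
\begin{equation}\label{eq:limit}
\lim_{\lambda\to\infty}\lambda^{n(\tau)}N_\lambda^{-1}K_g(\lambda\x,\tau(\lambda\x-\z))=(\D_\tau(\x)g)^\vee(\z).
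\end{equation}

Let $\tau=\id$ and $a=\check g(\z)/\check g_0(\z)$. The Schwartz function $\check g-a\check g_0$ vanishes at $\z$, so it equals $\sum_j(v_j-z_j)\check g_j(\vv)$ with $g_j\in\Sch$. That is, $g=ag_0+\sum_j(i\partial_j-z_j)g_j$. By \eqref{eq:comm} and \eqref{eq:Phi}, the kernel of the last sum at $(\lambda\x,\lambda\x-\z)$ is $O(N_\lambda/\lambda)$. So \eqref{eq:limit} holds with $\D_{\id}$ equal to the identity.

Let $n(\tau)\ge1$ and put $R_\tau=\{\alpha\in R_+:n(\sigma_\alpha\tau)=n(\tau)-1\}$. Evaluate \eqref{eq:comm} at $(\lambda\x,\tau(\lambda\x-\z))$ and multiply by $\lambda^{n(\tau)-1}/N_\lambda$. By \eqref{eq:Phi}, only the terms with $\alpha\in R_\tau$ survive on the right as $\lambda\to\infty$. Taking $\uu=\x-\tau\x\ne0$ proves \eqref{eq:limit} by induction on $n(\tau)$. For arbitrary $\uu$ we then get
\begin{equation}\label{eq:rec}
\ip{\uu}{\x-\tau\x}\D_\tau(\x)=i\sum_{\alpha\in R_\tau}k(\alpha)\ip{\alpha}{\uu}\D_{\sigma_\alpha\tau}(\x)D_\alpha.
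\end{equation}

\emph{Step 2: isolating one product.} For $\alpha\in R_\tau$, counting dimensions gives $\Fix\tau=\Fix(\sigma_\alpha\tau)\cap\alpha^\perp$. By induction, \eqref{eq:rec} with $\uu=\x-\tau\x$ yields three facts:
\begin{itemize}
\item $\D_\tau(\x)$ is a rational function of $\x$ with values in a finite-dimensional space;
\item $\D_\tau(\x+\ee)=\D_\tau(\x)$ for $\ee\in\Fix\tau$;
\item if $\tau\ne\id$ and $\x$ stays at a positive distance from the walls, then $\D_\tau(\x)=O(\|\x-\tau\x\|^{-1})$.
\end{itemize}
Let $\mathcal V_\tau$ be the span of the $\D_\tau(\x)$ over all regular $\x$. By rationality, the regular points of $\Gamma$ already span it.

Let $\beta\in R_\tau$ and $\tau'=\sigma_\beta\tau$. Choose $\ee\in\Fix\tau'$ with $\ip{\beta}{\ee}\ne0$. For $\alpha\in R_+\setminus\{\beta\}$ we have $\sigma_\alpha\tau\ee=\sigma_\alpha\sigma_\beta\ee\ne\ee$. In \eqref{eq:rec} take $\uu=\beta$, replace $\x$ by $\x+s\ee$, and let $s\to\infty$. These points eventually stay away from the walls, so the right-hand side tends to $2ik(\beta)\D_{\tau'}(\x)D_\beta$. The left-hand side stays in $\mathcal V_\tau$. Hence $\mathcal V_{\tau'}D_\beta\subset\mathcal V_\tau$.

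By induction, $D_{\beta_1}\cdots D_{\beta_n}\in\mathcal V_\sigma$. So this product is a linear combination of finitely many $\D_\sigma(\x)$ with regular $\x\in\Gamma$, and \eqref{eq:limit} completes the proof.
\end{proof}

\subsection{The exponent}
For a compactly supported signed measure $\mu$ and a root $\beta$ put
$$A_\beta\mu=\int\!\!\int_0^{\ip{\beta}{\vv}}\delta_{\vv-s\beta}\,ds\,d\mu(\vv).$$
If $g(\xi)=\int e^{-i\ip{\vv}{\xi}}d\mu(\vv)$, then $(D_\beta g)^\vee=-iA_\beta\mu$ by \eqref{eq:D}. We need a geometric lemma, proved in the Appendix.

\begin{lema}\label{lem:poly}
Let $\vv$ and $\eta$ lie in a common chamber, and let $\z\in\conv\Or(\vv)$ satisfy $\ip{\z}{\eta}=\ip{\vv}{\eta}$. Then there are linearly independent roots $\beta_1,\dots,\beta_n$ orthogonal to $\eta$, and a point $\z_1\in\Or(\z)$ with $\ip{\z_1}{\eta}=\ip{\vv}{\eta}$, such that $\z_1\in\supp A_{\beta_1}\cdots A_{\beta_n}\delta_\vv$.
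\end{lema}

\begin{proof}[Proof of Theorem~\ref{teo:opt}(a)]
The last assertion was shown in the proof of Corollary~\ref{coro:const}. Assume \eqref{eq:J} and fix $\z_0$. Let $\vv$ realize the minimum defining $[\z_0]$, and let $\Gamma$ be a chamber containing $\vv$. By \eqref{eq:conv}, $\vv$ minimizes $H^*$ on $\z_0^\Gamma+\Gamma^*$. So \eqref{eq:KKT} allows us to apply Lemma~\ref{lem:poly} to $\vv$, $\eta=\nabla H^*(\vv)$ and $\z_0^\Gamma$. We obtain roots $\beta_j\perp\eta$ and a point $\z_1\in\Or(\z_0)$ with
$$\ip{\z_1}{\eta}-H(\eta)=H^*(\vv)=c_\ell[\z_0]^p.$$
Choose $\tau\in G$ with $\tau\z_1=\z_0$, and write $D=D_{\beta_1}\cdots D_{\beta_n}$ and $g=e^{-P}$. For regular $\x\in\tau^{-1}\Gamma_0$ and large $\lambda$ we have $(\lambda\x)^+-(\lambda\x-\z)^+=\tau\z$. Hence Proposition~\ref{pro:extract}, \eqref{eq:J} and \eqref{eq:Thetafar} give
\begin{equation}\label{eq:Dg}
|(Dg)^\vee(\z)|\le C(1+\|\z\|)^Me^{-J(\tau\z)}\qquad\text{for all }\z.
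\end{equation}

Let $\omega=\omega(\eta)$ and, for $s\ge1$,
$$g_s(\xi)=g(s\omega+s^{1-2\ell}\xi)/g(s\omega)=e^{-Q_s(\xi)},\qquad Q_s(\xi)=s^{2\ell}\big(P(\omega+s^{-2\ell}\xi)-P(\omega)\big).$$
By \eqref{eq:1d} and \eqref{eq:saddle}, $\re Q_s\ge0$ on $\R^N$, and $Q_s\to i\ip{\vv}{\cdot}$ coefficientwise as $s\to\infty$. So each derivative of $g_s$ converges locally uniformly and is bounded by a polynomial independent of $s$. By \eqref{eq:D},
\begin{equation}\label{eq:distr}
(Dg_s)^\vee\longrightarrow(-i)^nA_{\beta_1}\cdots A_{\beta_n}\delta_\vv\qquad\text{in }\mathcal S'(\R^N).
\end{equation}

On the other hand, $D$ commutes with translation by $s\omega$, because $\omega\perp\beta_j$. Shifting the contour and using \eqref{eq:Dg}, we obtain
\begin{align*}
|(Dg_s)^\vee(\z)|&=s^{(2\ell-1)(N-n)}e^{s^{2\ell}(\ip{\z}{\eta}-H(\eta))}\,|(Dg)^\vee(s^{2\ell-1}\z)|\\
&\le Cs^{M'}\exp\big(s^{2\ell}(\ip{\z}{\eta}-H(\eta)-J(\tau\z))\big)
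\end{align*}
for $\z$ in a bounded set. If $J(\z_0)>c_\ell[\z_0]^p$, this tends to zero uniformly near $\z_1$. That contradicts \eqref{eq:distr}, since $\z_1$ belongs to the support of the limit.
\end{proof}

\subsection{The prefactor}
Throughout this subsection $g=e^{-P}$.

\begin{proof}[Proof of Theorem~\ref{teo:opt}(b)]
If $P$ is $G$-invariant, the second claim of Theorem~\ref{teo:main} and \eqref{eq:Thetab} allow $\theta=1+1/|G|$. Conversely, suppose the bound holds with some $\theta>1$. By \eqref{eq:Thetafar}, $\Phi_{\sigma_\beta}(g;\x,\z)=0$ for every root $\beta$ and all regular $\x$ and all $\z$. Proposition~\ref{pro:extract} gives $D_\beta g=0$, so $P$ is $G$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:opt}(c)]
Let $P$ be radial. Corollary~\ref{coro:const} and \eqref{eq:hformula} give $|q(\z,0)|\le C\sum_{j\ge1}e^{-cj}h_{j^2}(\z,0)$. By positivity of radial translations, $|q(\x,\y)|\le C\sum_{j\ge1}e^{-cj}h_{j^2}(\x,\y)$. The required bound follows from \eqref{eq:hDH} and \eqref{eq:Thetab}.

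Conversely, assume the bound. As in (b), $P$ is $G$-invariant, so $\ip{\uu}{\x-\y}K_g=iK_{\partial_\uu g}$. If $n(\sigma)=2$, then \eqref{eq:Thetafar} gives
$$w(\lambda\x)K_{\partial_\uu g}(\lambda\x,\sigma(\lambda\x-\z))=O(\lambda^{-3}).$$
By Proposition~\ref{pro:extract}, $D_\alpha D_\beta\partial_\uu g=0$ for linearly independent roots $\alpha,\beta$. For $\alpha=\pm\beta$ this holds trivially. Since $g$ is invariant, $D_\alpha D_\beta\partial_\uu P=0$ for all $\alpha$, so $D_\beta\partial_\uu P$ is $G$-invariant. But $D_\beta\partial_\uu P=\ip{\uu}{\beta}Q$, where $Q=\partial_\beta P/\ip{\beta}{\cdot}$. Hence $Q$ is invariant, and $\partial_{\sigma\beta}P(\xi)=Q(\xi)\ip{\sigma\beta}{\xi}$ for all $\sigma\in G$. The orbit of $\beta$ spans $\R^N$, so $\nabla P(\xi)=Q(\xi)\xi$ and $P$ is radial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:opt}(d)]
Let $\eta=s\eta_0$ with $\|\eta_0\|=1$ and $s\ge1$. Let $Y$ be the span of the $\zeta_j$ not orthogonal to $\eta_0$. We first show that for every real $\mu$
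\begin{equation}\label{eq:vol}
\int(1+\|\z\|)^{-\mu}e^{\ip{\z}{\eta}-H^*(\z)}\,d\z\le Cs^{(\ell-1)\dim Y-(2\ell-1)\mu}e^{H(\eta)}.
\end{equation}
Let $\vv=\nabla H(\eta)$, and denote by $\z',\z''$ the components of $\z$ in $Y$ and $Y^\perp$. If $\|\delta'\|\le s^{1-\ell}$ and $\|\delta''\|\le1$, Taylor's formula for each term of $P$ gives $H(\eta+\delta)\le H(\eta)+\ip{\vv}{\delta}+C$. Since $H^*(\z)\ge\ip{\z}{\eta+\delta}-H(\eta+\delta)$, optimizing in $\delta$ yields
$$\ip{\z}{\eta}-H^*(\z)\le H(\eta)+C-s^{1-\ell}\|(\z-\vv)'\|-\|(\z-\vv)''\|.$$
As $\|\vv\|\sim s^{2\ell-1}$, this implies \eqref{eq:vol}.

Put $\mu=\nu(\ell-1)/(2\ell-1)+\varepsilon$ and suppose that the improved bound holds. Proposition~\ref{pro:extract} with $n=0$ gives $|\check g(\z)|\le C(1+\|\z\|)^{-\mu}e^{-H^*(\z)}$. By \eqref{eq:saddle}, $e^{H(\eta)}\le\int|\check g(\z)|e^{\ip{\z}{\eta}}d\z$. Choosing $\eta_0$ with $\dim Y=\nu$, we get $1\le Cs^{-(2\ell-1)\varepsilon}$ from \eqref{eq:vol}. This is false for large $s$.

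Now let $\nu=N$ or $\ell=1$, and suppose that the improved bound holds for $\y=0$. Then
$$|q(\z,0)|\le Cw(\z)^{-1/2}(1+\|\z\|)^{-\mu+\gamma/(2\ell-1)}e^{-H^*(\z)}.$$
For regular $\eta_0\in\Gamma_0$, Theorem~\ref{teo:heat} and \eqref{eq:hformula} give $E(\eta,\z)\le Cs^{-\gamma}w(\z)^{-1/2}e^{\ip{\z^+}{\eta}}$. Since $H^*$ is $G$-invariant, \eqref{eq:Lap} and \eqref{eq:vol} again lead to $1\le Cs^{-(2\ell-1)\varepsilon}$.
\end{proof}

\renewcommand{\thesubsection}{\Alph{subsection}}
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:chain}}
Write $\phi_j=\phi(\|\x-\y_j\|)$, and let $\y_i$ be closest to $\x$ among $\y_0,\dots,\y_{2|G|-1}$. Erase the loops from $\y_0,\dots,\y_i$. This leaves a set $I$ of fewer than $|G|$ indices before the endpoint $\y_i$. Append a descending path from $\y_i$. The result is a chain whose product is at least $\phi_i^{|G|}\prod_{j\in I}\phi_j$. At least $|G|$ indices $j<2|G|$ lie outside $I$, and each has $\phi_j\le\phi_i$. So this product is at least $\prod_{j<2|G|}\phi_j$. \qed

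\subsection{Proof of Lemma~\ref{lem:poly}}
Let $\Pi=\conv\Or(\vv)$. We use two observations. If $\vv'\in\Or(\vv)$ maximizes $\ip{\cdot}{\uu}$ on $\Pi$, then $\ip{\beta}{\vv'}\ip{\beta}{\uu}\ge0$ for all roots $\beta$, as one sees by comparing $\vv'$ with $\sigma_\beta\vv'$. Two vectors satisfying these inequalities lie in a common chamber, namely any chamber containing their sum.

Every face $F$ of positive dimension is parallel to a root. Indeed, let $F$ be the set of maximizers of $\ip{\cdot}{\uu}$, and let $\vv'\ne\vv''$ be vertices of $F$. They do not lie in a common chamber, so $\ip{\beta}{\vv'}>0>\ip{\beta}{\vv''}$ for some root $\beta$. Then $\ip{\beta}{\uu}=0$, so $\sigma_\beta\vv'\in F\setminus\{\vv'\}$.

Let $F(\z)$ be the face containing $\z$ in its relative interior. We claim that there are a vertex $\vv'$ of $F(\z)$ and linearly independent roots $\beta_1,\dots,\beta_n$ parallel to $F(\z)$ such that
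$$\z\in\supp A_{\beta_1}\cdots A_{\beta_n}\delta_{\vv'}\subset F(\z).$$
We argue by induction on $\dim F(\z)$. If the dimension is zero, take $n=0$. Otherwise let $\beta_1$ be a root parallel to $F(\z)$. The chord $\Pi\cap(\z+\R\beta_1)$ lies in $F(\z)$, is symmetric under $\sigma_{\beta_1}$, and has $\z$ as an interior point. So $\z=\z'-s_0\beta_1$, where $\z'$ is an endpoint of the chord and $0<s_0<\ip{\beta_1}{\z'}$.

The face $F(\z')$ is contained in $F(\z)$ and is not parallel to $\beta_1$. By induction, $\z'\in\supp\mu\subset F(\z')$ for some $\mu=A_{\beta_2}\cdots A_{\beta_n}\delta_{\vv'}$, with $\beta_2,\dots,\beta_n$ independent and parallel to $F(\z')$. The map $(\y,s)\mapsto\y-s\beta_1$ is injective on $F(\z')\times\R$. Hence, near $\z$, the measure $A_{\beta_1}\mu$ is the injective image of $\mu\otimes ds$ restricted to a neighborhood of $(\z',s_0)$. So $\z\in\supp A_{\beta_1}\mu\subset F(\z)$, which proves the claim.

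Under the hypotheses of the lemma, $\z$ maximizes $\ip{\cdot}{\eta}$ on $\Pi$, and so does every point of $F(\z)$. Thus $\beta_j\perp\eta$, and $\vv'$ and $\eta$ lie in a common chamber. Let $\tau\in G$ map this chamber onto one containing $\vv$ and $\eta$. Then $\tau\vv'=\vv$ and $\tau\eta=\eta$. The roots $\tau\beta_j$ and the point $\z_1=\tau\z$ have the required properties. \qed

\end{document}
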